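# A short proof of Pasquier's classification of smooth horospherical varieties of Picard number one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup, and $B^-$ the opposite Borel subgroup. Simple roots are identified with nodes of the Dynkin diagram $\Gamma$ and numbered as in [Bo]. We write $V(\lambda)$ for the simple module of highest weight $\lambda$, $P(\omega)$ for the maximal parabolic subgroup attached to a fundamental weight $\omega$, and $\mathbb P(V)$ for the space of lines in $V$.

A normal $G$-variety is *horospherical* if it has an open orbit $Gx$ with $x$ fixed by $U$. Its *rank* is the dimension of the torus $N_G(G_x)/G_x$, or equivalently $\dim Tx$.

We prove the main theorem of [Pa], its Theorem 0.1, together with the existence of the listed varieties. Theorem 0.2 of [Pa], a separate characterization of certain two-orbit varieties, is not treated here.

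**Theorem (Pasquier).** *Let $X$ be a smooth projective horospherical $G$-variety of Picard number one. Then either*

1. *$X$ is homogeneous under $\operatorname{Aut}X$, or*
2. *$X$ has rank one, and $\operatorname{Aut}X$ is a connected non-reductive linear algebraic group acting with exactly two orbits.*

*In the second case $X$ has exactly two closed $G$-orbits, $Y\cong G/P_Y$ and $Z\cong G/P_Z$, and they determine the variety $X$ up to isomorphism. Only one simple factor of $G$ acts nontrivially. After replacing $G$ by this factor, and up to exchanging $Y$ and $Z$, the triple $(G,P_Y,P_Z)$ is one of*

- $(B_m,P(\omega_{m-1}),P(\omega_m))$, $m\ge3$;
- $(B_3,P(\omega_1),P(\omega_3))$;
- $(C_m,P(\omega_i),P(\omega_{i+1}))$, $m\ge2$, $1\le i\le m-1$;
- $(F_4,P(\omega_2),P(\omega_3))$;
- $(G_2,P(\omega_2),P(\omega_1))$.

*Conversely, each of these triples arises from a variety in the second case.*

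### Previous work

Pasquier's proof is the only complete one I know. It uses the Luna–Vust theory of coloured fans, a Picard number formula and an isomorphism criterion in terms of these fans, and the smoothness criterion for horospherical varieties ([Pa0]; see also [Ti]). It then identifies three families with quadrics, Grassmannians and spinor varieties. The other five are handled with two blow-ups, Blanchard's lemma and the known automorphism groups of flag varieties.

Later papers, notably [GPPS] and [ORSW], describe the rank-one examples through pairs of projective bundles. As I recall them, they do not reprove the classification. This account of the literature is from memory.

### What is new

The proof below needs none of the tools just listed.

- Unique factorization in the section ring gives a projective model of $X$ directly, in every rank.
- One tangent space count replaces the smoothness criterion.
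- One Cartan integer decides whether a closed orbit moves. This treats all eight families at once, without identifying any of them.
- Connectedness of $\operatorname{Aut}X$ follows by applying the classification a second time.

The cones of §2 and the link between factoriality and fundamental weights go back to Vinberg and Popov [VP]. From [Pa] I keep the rank-one model, the choice of two nearest marked nodes, the use of translations and Borel–Weil, and the use of the absence of outer automorphisms. Everything needed about these is proved below.

### Standard facts used

Besides basic algebraic group theory, highest weight theory and the tables of root systems, we use four general facts.

**(F1)** The Picard group of a smooth projective rational variety is free, of rank equal to the Picard number. If $X$ is smooth projective and $\operatorname{Pic}X\cong\mathbb Z$ has ample generator $L$, then $R=\bigoplus_{d\ge0}H^0(X,L^d)$ is a finitely generated factorial ring. Moreover, $\operatorname{Spec}R$ minus its vertex is $L^{-1}$ minus its zero section. (For cones, see [Ko, §3.1].)

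**(F2)** If $G$ is the product of a torus and a simply connected semisimple group, every line bundle on a normal $G$-variety is linearizable [KKLV].

**(F3)** (Chevalley; see [Ja].) Let $P\supset B$ stabilize the highest weight line of $V(\lambda)$. The $B^-$-eigenvector of $V(\lambda)^*$ cuts out on $G/P$ the divisor $\sum_\delta\langle\lambda,\delta^\vee\rangle D_\delta$. Here $\delta$ runs over the simple roots outside the Levi subgroup of $P$, and the $D_\delta$ are the $B^-$-stable Schubert divisors.

**(F4)** (Borel–Weil; see [Ja].) Let $P\supset B$, and let $W$ be a simple $P$-module of lowest weight $-\mu$. Then $H^0(G/P,G\times^PW)$ is $V(\mu)^*$ if $\mu$ is dominant, and zero otherwise.

## 2. The cone over $X$

Let $X$ be as in the theorem, of rank $n$. The orbit $B^-x=B^-Ux$ is open. Orbits of connected solvable groups are rational, so $X$ is rational and $\operatorname{Pic}X=\mathbb ZL$ with $L$ ample. Let $R$ be the factorial ring of (F1), and put $\widehat X=\operatorname{Spec}R$.

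Replace $G$ by a finite cover as in (F2), and then add a factor $\mathbb C^*$ scaling the fibres of $L^{-1}$. This changes neither the orbits in $X$ nor the rank. Choose $v\in\widehat X$ above $x$. Since $U$ has no nontrivial characters, it fixes $v$. Also $B^-v$ is dense in $\widehat X$, and $\dim Tv=n+1$.

**Proposition 1.** *There are simple modules $V_i=V(\lambda_i)$, $0\le i\le n$, with highest weight vectors $v_i$, such that the following holds. Put*
$$V=\bigoplus V_i,\qquad E=\bigoplus\mathbb Cv_i,\qquad P_i=G_{[v_i]},\qquad P=\bigcap P_i .$$

(a) *$H^0(X,L)=V^*$, and $|L|$ embeds $X$ in $\mathbb P(V)$ with affine cone $\widehat X=GE$. The closed orbits of $X$ are the $G[v_i]$.*

(b) $\dim\widehat X=\dim G/P+n+1$.

(c) *On the semisimple part of $G$, each $\lambda_i$ is zero or a fundamental weight, and no fundamental weight occurs twice.*

*Proof.* (a) Since $B^-v$ is dense, a $B^-$-eigenvector $f\in R$ can be normalized by $f(v)=1$, and it is then determined by its weight. Its prime factors are again eigenvectors, because $B^-$ is connected and $R^\times=\mathbb C^*$.

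The weights of the normalized prime eigenvectors are linearly independent. Indeed, a relation would give two different monomials in them with the same weight. These monomials would be equal, contradicting unique factorization. So there are finitely many normalized prime eigenvectors $f_0,\dots,f_r$, of weights $-\lambda_0,\dots,-\lambda_r$, say.

Each $f_i$ generates a simple submodule $V_i^*\subset R$, where $V_i=V(\lambda_i)$. The subalgebra generated by the $V_i^*$ is $G$-stable and contains every $B^-$-eigenvector, so it equals $R$. Thus $\widehat X$ is a closed $G$-stable subvariety of $V=\bigoplus V_i$.

Write $v=\sum v_i$. Each $v_i$ is fixed by $U$ and is nonzero, since $f_i(v)=1$. So it is a highest weight vector. Independence of the weights gives $Tv=\prod\mathbb C^*v_i$, whence $r=n$ and $E\subset\widehat X$. As $E$ is $B$-stable and $G/B$ is complete, $GE$ is closed. It contains $Gv$, so it equals $\widehat X$.

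The scaling group $\mathbb C^*$ acts on $V_i$ with weight $\deg f_i>0$. By (F1) it acts freely on $\widehat X\setminus\{0\}$, which contains $v_i$. Hence $\deg f_i=1$, and $R$ is generated by $R_1=V^*$. Finally, the $[v_i]$ are the only $B$-fixed points of $\mathbb P(V)$, which gives the closed orbits.

(b) The natural map $q:Gv\to\prod\mathbb P(V_i)$ has image $G/P$ and fibre $Pv=\prod\mathbb C^*v_i$.

(c) By (F3), the divisor of $f_i$ on the open set $Gv$ is $\sum_\delta\langle\lambda_i,\delta^\vee\rangle\,q^*D_\delta$, and each $q^*D_\delta$ is effective and nonzero. Since $f_i$ is prime, $\sum_\delta\langle\lambda_i,\delta^\vee\rangle\le1$. The divisors of different $f_i$ have no common component, so no $\delta$ occurs twice. ∎

Call a node of $\Gamma$ *marked* if its fundamental weight occurs in (c).

## 3. Smoothness and reduction to rank one

For $j\ne k$, let $W_{kj}\subset V_j$ be the linear span of $P_kv_j$.

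**Lemma 2.** *For each $k$, the closed embedding*
$$P_k/P\hookrightarrow\prod_{j\ne k}\mathbb P(W_{kj}),\qquad pP\mapsto(p[v_j])_{j\ne k},$$
*is an isomorphism.*

*Proof.* Consider the tangent space of $\widehat X$ at the smooth point $v_k$. It contains the tangent space of $G\cdot\mathbb C^*v_k\subset V_k$, which has dimension $\dim G/P_k+1$. For $p\in P_k$, the line $v_k+\mathbb C\,pv_j$ lies in $pE\subset\widehat X$. So the tangent space also contains each $W_{kj}\subset V_j$. By Proposition 1(b),
$$\dim G/P+n+1\ \ge\ \dim G/P_k+1+\sum_{j\ne k}\dim W_{kj}.$$
That is, $\dim P_k/P\ge\sum_{j\ne k}\dim\mathbb P(W_{kj})$. The embedding is therefore onto. ∎

**Proposition 3.** *If $X$ is not homogeneous, then $n=1$ and there are two marked nodes, lying in the same component of $\Gamma$.*

*Proof.* If $n=0$ then $X=G/P$. So $n\ge1$.

Suppose no two marked nodes lie in the same component. Then $G$ acts on those $\mathbb P(V_j)$ that are not points through pairwise different simple factors. Given $j$, choose $k\ne j$. The factor acting on $\mathbb P(V_j)$, if any, lies in $P_k$. Hence $W_{kj}=V_j$, and this factor is transitive on $\mathbb P(V_j)$ by Lemma 2. It follows that $G/P=\prod\mathbb P(V_j)$. By Proposition 1(b), $\dim\widehat X=\dim V$, so $X=\mathbb P(V)$ is homogeneous, a contradiction.

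We may therefore assume that the nodes marked by $\lambda_0$ and $\lambda_1$ are joined by a path containing no other marked node. The sum $\gamma$ of the simple roots on this path, ends included, is a root. A root vector $e_{-\gamma}$ kills neither $v_0$ nor $v_1$, but kills every other $v_k$.

If $n\ge2$, then $e_{-\gamma}\in\operatorname{Lie}P_2$. So the $T$-weight $-\gamma$ occurs in the tangent spaces of both $\mathbb P(W_{20})$ at $[v_0]$ and $\mathbb P(W_{21})$ at $[v_1]$. It occurs only once in $\operatorname{Lie}P_2/\operatorname{Lie}P$, contradicting Lemma 2. ∎

Suppose $X$ is not homogeneous, and let $\alpha,\beta$ be the marked nodes. The centre of $G$ preserves $E$, and only one simple factor acts nontrivially on $V$. **Replace $G$ by this simple factor.** Indexing by $\alpha,\beta$ instead of $0,1$, we obtain
$$X=G\cdot\mathbb P(\mathbb Cv_\alpha\oplus\mathbb Cv_\beta)\subset\mathbb P(V_\alpha\oplus V_\beta),\qquad V_\alpha=V(\omega_\alpha),\quad V_\beta=V(\omega_\beta).\tag{1}$$
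The torus $T$ has three orbits on the line in (1). So $X$ has three $G$-orbits: the open one, and
$$Y=G[v_\alpha]=G/P_\alpha,\qquad Z=G[v_\beta]=G/P_\beta .$$
These are also the orbits of the original group. The two closed orbits determine $\{\alpha,\beta\}$, so by (1) they determine $X$.

## 4. The possible diagrams

Call a node of a connected Dynkin diagram a *good end* if it is an end of $A_r$ ($r\ge1$) or the short end of $C_r$ ($r\ge2$). We identify $B_2$ with $C_2$.

**Lemma 4.** *A simple group is transitive on $\mathbb P(V(\omega_\delta))$ if and only if $\delta$ is a good end. In that case the lowest weight is $\omega_\delta-\theta$, where $\theta$ is the highest root.*

*Proof.* If the action is transitive, applying the Lie algebra once to a highest weight vector gives the whole module. So the highest weight minus the lowest weight is a root. This root is a sum of two fundamental weights, namely $\omega_\delta$ and its dual.

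The dominant roots are the highest root and the highest short root. By the tables in [Bo], they are fundamental weights, except for the highest roots $\omega_1+\omega_r$ of $A_r$ and $2\omega_1$ of $C_r$. This proves necessity and the last assertion. Conversely, $\mathrm{SL}_{r+1}$ and $\mathrm{Sp}_{2r}$ are transitive on the nonzero vectors of their standard modules and of the duals. ∎

Let $\Gamma_\beta$ be the component of $\Gamma\setminus\{\alpha\}$ containing $\beta$, let $\theta_\beta$ be its highest root, and let $W_\beta$ be the span of $P_\alpha v_\beta$. Define $\Gamma_\alpha,\theta_\alpha,W_\alpha$ symmetrically.

The unipotent radical of $P_\alpha$ acts trivially on $W_\beta$, which is the simple module of highest weight $\omega_\beta$ for the Levi subgroup. By Lemma 2, $P_\alpha$ is transitive on $\mathbb P(W_\beta)$ and $P_\beta$ is transitive on $\mathbb P(W_\alpha)$. By Lemma 4, these two conditions are equivalent to
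$$\beta\text{ is a good end of }\Gamma_\beta\quad\text{and}\quad\alpha\text{ is a good end of }\Gamma_\alpha.\tag{2}$$

**Lemma 5.** *Up to diagram symmetries and exchanging $\alpha$ and $\beta$, the solutions of (2) are those in the table, where $1\le i\le m-1$. The last column records*
$$a=-\langle\theta_\beta,\alpha^\vee\rangle,\qquad b=-\langle\theta_\alpha,\beta^\vee\rangle .$$

| $\Gamma$ | $(\alpha,\beta)$ | $\theta_\beta$ | $\theta_\alpha$ | $(a,b)$ |
|---|---|---|---|---|
| $A_m$, $m\ge2$ | $(\alpha_i,\alpha_{i+1})$ | $\alpha_{i+1}+\dots+\alpha_m$ | $\alpha_1+\dots+\alpha_i$ | $(1,1)$ |
| $A_m$, $m\ge3$ | $(\alpha_1,\alpha_m)$ | $\alpha_2+\dots+\alpha_m$ | $\alpha_1+\dots+\alpha_{m-1}$ | $(1,1)$ |
| $D_m$, $m\ge4$ | $(\alpha_{m-1},\alpha_m)$ | $\alpha_1+\dots+\alpha_{m-2}+\alpha_m$ | $\alpha_1+\dots+\alpha_{m-1}$ | $(1,1)$ |
| $B_m$, $m\ge3$ | $(\alpha_{m-1},\alpha_m)$ | $\alpha_m$ | $\alpha_1+\dots+\alpha_{m-1}$ | $(1,2)$ |
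| $B_3$ | $(\alpha_1,\alpha_3)$ | $\alpha_2+2\alpha_3$ | $\alpha_1+\alpha_2$ | $(1,2)$ |
| $C_m$, $m\ge2$ | $(\alpha_{i+1},\alpha_i)$ | $\alpha_1+\dots+\alpha_i$ | $\alpha_m+2\sum_{i<j<m}\alpha_j$ | $(1,2)$ |
| $F_4$ | $(\alpha_2,\alpha_3)$ | $\alpha_3+\alpha_4$ | $\alpha_1+\alpha_2$ | $(1,2)$ |
| $G_2$ | $(\alpha_2,\alpha_1)$ | $\alpha_1$ | $\alpha_2$ | $(1,3)$ |

*Proof.* Suppose $\alpha$ and $\beta$ are adjacent. Then $\Gamma$ is obtained by joining the chains $\Gamma_\alpha$ and $\Gamma_\beta$ at good ends. Recall that $\Gamma$ has at most one multiple edge.

- If the joining edge is multiple, it is the multiple edge of $B_m$, $C_m$, $F_4$ or $G_2$.
- If it is simple, the chains have types $A,A$ or $A,C$. We get any simple edge of $A_m$ or $C_m$.

Suppose $\alpha$ and $\beta$ are not adjacent. All neighbours of $\beta$ lie in $\Gamma_\beta$, so $\beta$ is an end of $\Gamma$, and likewise $\alpha$. Deleting either one must leave a chain.

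- If $\Gamma$ has a branch node, both $\alpha$ and $\beta$ are therefore adjacent to it. This gives the row $D_m$.
- Otherwise they are the two ends of a chain with $m\ge3$ nodes. The types $A_m$ and $B_3$ satisfy (2). The types $B_m$ ($m\ge4$) and $F_4$ fail, since deleting one of the ends leaves $B_r$ with $r\ge3$. The type $C_m$ fails, since $\alpha_m$ is the long end of $C_{m-1}$.

All the listed pairs satisfy (2), and $(a,b)$ is read from the Cartan matrix. ∎

## 5. Which closed orbits move

Now take any row of the table and define $X$ by (1). It is projective and has three orbits, and the point $[v_\alpha+v_\beta]$ of the open orbit is fixed by $U$.

Projection from $\mathbb P(V_\beta)$ gives an equivariant morphism $\pi:X\setminus Z\to Y$. By (2) we have $P_\alpha\cdot\mathbb Cv_\beta=W_\beta$, so the fibre over $[v_\alpha]$ is $\{[v_\alpha+w]:w\in W_\beta\}$. Thus $X\setminus Z$ is the total space of the vector bundle
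$$N=G\times^{P_\alpha}(W_\beta\otimes\mathbb C_{-\omega_\alpha}),$$
of rank at least two, with zero section $Y$. In particular $N$ is the normal bundle of $Y$. The same holds with $Y$ and $Z$ exchanged.

It follows that $X$ is smooth, that $Y$ and $Z$ have codimension at least two, and that
$$\operatorname{Pic}X=\operatorname{Pic}(X\setminus Z)=\operatorname{Pic}Y=\mathbb Z.$$
So every row gives a variety satisfying the hypotheses of the theorem.

Proposition 1, applied to this variety, returns the model (1), because the closed orbits determine the marked nodes. Hence (1) is the embedding by the complete linear system of the ample generator of $\operatorname{Pic}X$. Therefore $\operatorname{Aut}X$ is the stabilizer of $X$ in $\mathrm{PGL}(V)$, a linear algebraic group.

**Lemma 6.** *The action of the vector group $M=H^0(Y,N)$ on $X\setminus Z$ by fibrewise translations extends to $X$. Moreover,*
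$$Y\text{ is not stable under }\operatorname{Aut}^0X\iff M\ne0\iff a=1.$$
*Symmetrically, $Z$ is not stable under $\operatorname{Aut}^0X$ if and only if $b=1$.*

*Proof.* Translations preserve the fibres of $\pi$, so $M$ acts on $\pi^*\mathcal O_Y(1)=\mathcal O(1)|_{X\setminus Z}$. It therefore acts algebraically on the space of sections of this bundle, which is $V^*$ because $\operatorname{codim}Z\ge2$. The resulting action on $\mathbb P(V)$ extends the action on $X\setminus Z$, and so preserves its closure $X$. Thus $M\subset\operatorname{Aut}^0X$.

If $M\ne0$, a nonzero translation moves the zero section $Y$. If $M=0$, every vector field on $X$ is tangent to $Y$, so $\operatorname{Aut}^0X$ preserves $Y$.

By Lemma 4, the lowest weight of $W_\beta\otimes\mathbb C_{-\omega_\alpha}$ is $-\mu$, where
$$\mu=\omega_\alpha-\omega_\beta+\theta_\beta .$$
Being the negative of a lowest weight, $\mu$ is dominant for the Levi subgroup of $P_\alpha$. At the remaining node, $\langle\mu,\alpha^\vee\rangle=1-a$. Since $a\ge1$, (F4) shows that $M\ne0$ exactly when $a=1$. ∎

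**In the first three rows, $X$ is homogeneous.** A closed orbit of $\operatorname{Aut}^0X$ is irreducible and $G$-stable, so it is $Y$, $Z$ or $X$. Lemma 6 excludes $Y$ and $Z$.

**In the last five rows, $\operatorname{Aut}X$ has exactly two orbits.** By Lemma 6, $\operatorname{Aut}^0X$ preserves $Z$ but not $Y$. Its orbits are unions of $G$-orbits, so they are $Z$ and $X\setminus Z$. The full group permutes these two orbits. As their dimensions differ, it preserves each.

The last five rows are exactly the triples of the theorem. It remains to show that for these rows $\operatorname{Aut}X$ is non-reductive and connected.

## 6. The automorphism group

Let $K\subset\operatorname{Aut}X$ be the stabilizer of $Y$, and let $\widetilde K$ be its preimage in $\mathrm{GL}(V)$. Since $K$ preserves the spans of $Y$ and $Z$,
$$\widetilde K\subset\mathrm{GL}(V_\alpha)\times\mathrm{GL}(V_\beta).$$
The group $\widetilde K$ contains the image of $G$ and the block scalars $(\mathbb C^*)^2$.

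**Non-reductivity.** Any $\varphi\in\operatorname{Aut}X$ preserves $Z$, hence its span $\mathbb P(V_\beta)$. So $\varphi$ descends through $\pi$ to an automorphism of $Y$, and $\varphi(Y)$ is a section of $\pi$. There is therefore a unique $\tau\in M$ with $\tau^{-1}\varphi\in K$. Elements of $K$ are block diagonal, so they map fibres of $\pi$ linearly to fibres and hence normalize $M$. Thus
$$\operatorname{Aut}X=M\rtimes K .$$
As $M$ is a nonzero normal vector subgroup, $\operatorname{Aut}X$ is not reductive.

**Connectedness.** It suffices to show that $\widetilde K$ is connected. Its identity component $G_1$ is reductive, because $V_\alpha\oplus V_\beta$ is a faithful semisimple $G_1$-module.

The group $G_1$ acts transitively on $X\setminus(Y\cup Z)$. It preserves the image of this set in $Y\times Z$, which is the projective variety $G/(P_\alpha\cap P_\beta)$. By Borel's fixed point theorem, a maximal unipotent subgroup of $G_1$ fixes a point $([y],[z])$ of this image. It then fixes the vectors $y$ and $z$, and hence the point $[y+z]$ of the open orbit. So $X$ is a horospherical $G_1$-variety.

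Since $X$ is not homogeneous, §§2–5 applied to $G_1$ show that exactly one simple factor $S$ of $G_1$ acts nontrivially on $X$, and that $S$ has type $B$, $C$, $F_4$ or $G_2$. In particular, every automorphism of $S$ is inner. Only scalar matrices act trivially on $X$, so $S=[G_1,G_1]$. Hence $S$ is normal in $\widetilde K$ and contains the image of $G$.

Let $k\in\widetilde K$. After multiplying $k$ by an element of $S$, we may assume that it centralizes $S$. By Schur's lemma it is then scalar on $V_\alpha$ and on $V_\beta$. Therefore $\widetilde K=S\cdot(\mathbb C^*)^2$ is connected. This completes the proof of the theorem. ∎

**Remark.** The exceptional divisor of the blow-up of $X$ along $Z$ is $G\times^{P_\beta}\mathbb P(W_\alpha)$, a single $G$-orbit by (2). So $\operatorname{Aut}X$ also has exactly two orbits on this blow-up, as stated in the abstract of [Pa].
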